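\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\mI}{{\mathbb{I}}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\se}{{\mathsf e}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\ino}{\int_{\Omega}}
\newcommand{\cico}{C^{\infty}_c(\Omega)}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\label}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sobolev improvements beyond convexity]{Sobolev improvements on sharp Hardy
and Rellich inequalities beyond convexity and smoothness}
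\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hardy inequality; Rellich inequality; Sobolev inequality; best constant;
exterior cone condition}

\begin{abstract}
Hardy's inequality with the constant $1/4$ admits a critical Sobolev improvement on
convex domains and, up to a lower order term, on $C^2$ domains. We replace these two
assumptions by a single one-sided condition and show that it is optimal. The condition
asks for exterior cones which at scale $r$ differ from half-spaces by a small multiple
of $(\log\frac1r)^{-\frac{n-2}{n-1}}$, with double logarithmic corrections for $n=2,3$.
On every such open set we prove the sharp Hardy and Rellich inequalities of all orders,
for all $1<p<\infty$, with a lower order term and with a Sobolev term whose constant
does not depend on the set. For a large multiple of the same modulus they fail on a
$C^1$ domain, even without the Sobolev term. This determines the minimal boundary
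regularity in the theorems of Brezis--Marcus and Filippas--Maz'ya--Tertikas.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Omega$ be a nonempty open proper subset of $\R^n$, $n\geq2$, and let
$d(x)=\dist(x,\R^n\setminus\Omega)$. If $\Omega$ is convex, the inequalities of Hardy
and Rellich hold with their one-dimensional constants,
\be
\ino|\nabla u|^2dx\geq\frac14\ino\frac{u^2}{d^2}dx,\qquad
\ino(\Delta u)^2dx\geq\frac9{16}\ino\frac{u^2}{d^4}dx,\qquad u\in\cico,
\la{hr}
\ee
see \cite{MMP,O}. A central question about such inequalities is whether the difference
of the two sides still controls the critical Sobolev norm. For Rellich inequalities
with a point singularity it was studied by Tertikas and Zographopoulos \cite{TZ} and by
Barbatis and Tertikas \cite{BT}. For the distance to the boundary, positive answers
have been obtained under two different kinds of assumptions.

The first is convexity. For $n\geq3$ the inequality
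\be
\ino|\nabla u|^2dx-\frac14\ino\frac{u^2}{d^2}dx+\lambda\ino u^2dx
\geq c\Big(\ino|u|^{\frac{2n}{n-2}}dx\Big)^{\frac{n-2}{n}}
\la{hsm}
\ee
holds with $\lambda=0$ on a half-space \cite{Ma} and on smooth convex domains
\cite{FMT1}. Frank and Loss \cite{FL} proved it on all convex domains with $c=c(n)$,
together with its $L^p$ version for $p\geq2$. The range $1<p<2$ was recently settled by
Banerjee, Kijaczko and Sahu \cite{BKS}. Higher order versions on the half-space are due
to Lu and Yang \cite{LY}.

The second is smoothness. Brezis and Marcus \cite{BM} showed that on a bounded $C^2$
domain the left-hand side of \eqref{hsm} is nonnegative for large $\lambda$, and
Filippas, Maz'ya and Tertikas \cite{FMT2} proved \eqref{hsm} itself on such domains.
For rougher boundaries we refer to \cite{DPD,LP} for the existence of minimizers on
$C^{1,\gamma}$ domains, to \cite{An,DP,LS} for lower bounds on the Hardy constant under
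an exterior cone condition, and to \cite{Y} for the fact that $1/4$ cannot be exceeded
on any bounded domain.

Our purpose is to find out how far from convex a set may be if the constants in
\eqref{hr} and their Sobolev improvements are to survive. For $r>0$ let
$\omega_\Omega(r)$ be the least $L\geq0$ with the following property: for each
$z\in\partial\Omega$ there is a unit vector $\xi$ such that
\be
(y-z)\cdot\xi\geq-L|y-z|,\qquad y\in\Omega\cap B(z,r).
\la{cone}
\ee
Thus $\omega_\Omega=0$ for a convex set, while for a bounded $C^1$ domain
$\omega_\Omega$ is controlled by the modulus of continuity of the normal. Put
$X(r)=(1-\log r)^{-1}$ and $X_2(r)=X(X(r))$ for $0<r\leq1$, and define
\be
\omega_*(r)=\begin{cases}
X(r)^{\frac12}X_2(r)^{\frac12}, & n=2,\\[0.1cm]
X(r)^{\frac12}X_2(r), & n=3,\\[0.1cm]
X(r)^{\frac{n-2}{n-1}}, & n\geq4,
\end{cases}
\qquad
\delta(L)=\begin{cases}
L^2\log\frac1L, & n=2,\\[0.1cm]
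L^2\log^2\frac1L, & n=3,\\[0.1cm]
L^{\frac{n-1}{n-2}}, & n\geq4.
\end{cases}
\la{defs}
\ee
For an integer $m\geq1$ and $1<p<\infty$ we consider
\[
\mI[u]=\ino|\nabla^mu|^pdx-A\ino\frac{|u|^p}{d^{mp}}dx,\qquad
A=\prod_{j=1}^m\Big(j-\frac1p\Big)^p,
\]
where $|\nabla^mu|$ is the Euclidean norm of the tensor of all derivatives of order $m$.
For $p=2$ the first integral is the quadratic form of $(-\Delta)^m$, and $m=1,2$ give
the two inequalities in \eqref{hr}.

The article has three main results. The first contains both the convex and the smooth
case, and requires no regularity of $\Omega$ other than \eqref{cone}.

\begin{theorem}
\la{thm1}
Let $n\geq2$, $m\geq1$ and $1<p<q<\infty$, with $q\leq\frac{np}{n-p}$ if $p<n$. There
exist $\kappa,\lambda,c>0$, depending only on $n,m,p,q$, such that if
\be
\omega_\Omega(r)\leq\kappa\,\omega_*(r/R),\qquad 0<r\leq R,
\la{hyp}
\ee
for some $R>0$, then for all $u\in\cico$
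\be
\mI[u]+\frac{\lambda}{R^{mp}}\ino|u|^pdx\geq
c\Big(\ino d^{\frac{q(n-p)}p-n}|\nabla^{m-1}u|^qdx\Big)^{\frac pq}.
\la{main}
\ee
\end{theorem}

The weight disappears for $q=np/(n-p)$. For instance, under \eqref{hyp} we have
\[
\ino(\Delta u)^2dx-\frac9{16}\ino\frac{u^2}{d^4}dx+\frac{\lambda}{R^4}\ino u^2dx
\geq c\Big(\ino|\nabla u|^{\frac{2n}{n-2}}dx\Big)^{\frac{n-2}n},\qquad n\geq3,
\]
and for $n\geq5$ the right-hand side dominates $\|u\|_{2n/(n-4)}^2$. For a convex set
we may let $R\to\infty$, and the lower order term drops out. The constant $A$ cannot be
increased for any set satisfying \eqref{hyp}. Indeed, at a boundary point touched by an
interior ball the dilations of $\Omega$ converge to a half-space, where $A$ is sharp.

The second theorem shows that $\omega_*$ is the exact threshold. By a modulus we mean an
increasing concave function $\omega$ on $[0,\infty)$ with $\omega(0+)=\omega(0)=0$.

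\begin{theorem}
\la{thm2}
Let $n\geq2$, $m\geq1$ and $1<p<\infty$. There exists $\kappa'=\kappa'(n,m,p)$ with the
following property. If $\omega$ is a modulus with
$\limsup_{r\to0}\omega(r)/\omega_*(r)>\kappa'$, then there is a bounded $C^1$ domain
$\Omega$, smooth except at one boundary point, such that for small $r$ both
$\omega_\Omega(r)$ and the modulus of continuity of the normal are at most $\omega(r)$,
and
\[
\inf\Big\{\mI[u]\;:\;u\in\cico,\ \ino|u|^pdx=1\Big\}=-\infty.
\]
\end{theorem}

Say that a $C^1$ domain is of class $C^{1,\omega}$ if its normal has modulus of
continuity $O(\omega)$. Applying Theorem \ref{thm1} with $R$ small, and Theorem
\ref{thm2} with a multiple of $\omega$, we get a complete answer to the question of
minimal regularity:
\begin{quote}
{\em The inequality of Brezis and Marcus, its Sobolev improvement, and their analogues
for any $m$ and $p$ hold on all bounded $C^{1,\omega}$ domains if and only if
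$\omega(r)=o(\omega_*(r))$ as $r\to0$.}
\end{quote}
So $C^1$ is not enough, while the Dini condition is more than is needed. The threshold
is independent of $m$ and $p$ but depends on the dimension. We do not determine the
best values of $\kappa$ and $\kappa'$.

The third theorem is the scale invariant counterpart of the first two. Let $h(L)$ be the
largest number such that $\ino|\nabla^mu|^pdx\geq h(L)\ino|u|^pd^{-mp}dx$, $u\in\cico$,
for all $\Omega$ with $\omega_\Omega(r)\leq L$ for every $r>0$.

\begin{theorem}
\la{thm3}
There exist $c,C>0$, depending only on $n,m,p$, such that for all small $L>0$
\[
c\,\delta(L)^2\leq A-h(L)\leq C\,\delta(L)^2.
\]
\end{theorem}

For $n=p=2$ and $m=1$ the estimate of Laptev and Sobolev \cite{LS} gives
$h(L)\geq\frac14-O(L)$, whereas the true loss is of order $L^4\log^2(1/L)$.

The proofs rest on a lower bound for $-\Delta d$. Near an almost flat boundary we
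approximate $\nabla d$ by a divergence free field. The error is governed by the
displacement of the nearest boundary point, and is largest for sparse inward spikes
present on many scales. This is the source of the dependence on $n$. The spikes are
related to Fang's example \cite{Fa} for the $L^\infty$ beta numbers of Lipschitz graphs.
A general set satisfying \eqref{cone} is almost flat outside a region which obeys a
Carleson packing condition, and there a cruder one-sided estimate suffices. To pass from
$-\Delta d$ to \eqref{main} we iterate first order inequalities, as in \cite{O}, and use
the $L^1$ method of \cite{FMT2}.

Section \ref{sec1} treats almost flat graphs. Theorem \ref{thm1} is proved in Section
\ref{sec2}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{sec3}.

\section{Hardy-Rellich-Sobolev inequality I: almost flat graphs}
\la{sec1}

Throughout, $w$ denotes a nonnegative Lipschitz function with compact support in
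$\Omega$. Integrals without a domain are taken over $\Omega$ with respect to Lebesgue
measure. We set
\[
\cD[w]=\int\nabla d\cdot\nabla w .
\]
The number $L>0$ is always small and $\delta=\delta(L)$, so that
$L^2\log(1/L)\leq\delta=o(L)$. Up to Lemma \ref{lem:global}, the constants $C,c$ depend
only on $n$ unless otherwise indicated.

We use the trace inequality of Meyers and Ziemer \cite{MZ}, see also \cite{Ma}: if $\mu$
is a measure on $\R^n$, then
\be
\mu(B)\leq K\ell^{n-1}\ \mbox{ for all balls $B$ of any radius $\ell$}
\quad\Longrightarrow\quad\int w\,d\mu\leq CK\int|\nabla w|.
\la{mz}
\ee

In this section $N=n-1$ and $\Omega=\{(x,y)\in\R^N\times\R:y>\phi(x)\}$, where $\phi$
has Lipschitz constant at most $L$. Fix a radial $\psi\geq0$ in $C_c^\infty(B(0,1))$
with integral one, and let $\phi_s=\phi*s^{-N}\psi(\cdot/s)$. Define
\[
\beta(x,s)=\inf_{P\ {\rm affine}}\Big(s^{-N-2}\int_{B(x,10Ns)}|\phi-P|^2\Big)^{\frac12}
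\leq CL.
\]
Dorronsoro's theorem \cite{Do} states that for every cube $Q\subset\R^N$ of side $\ell$
\be
\int_0^\ell\!\!\int_Q\beta(x,s)^2\,\frac{dx\,ds}s\leq CL^2\ell^N.
\la{dor}
\ee
At every point of $B(x,4Ns)$ we have
\be
\frac{|\phi_s-\phi_{2s}|}s+|\nabla(\phi_s-\phi_{2s})|+s|\nabla^2\phi_s|
+|\partial_s\phi_s|+s|\partial_s\nabla\phi_s|\leq C\beta(x,s),
\la{beta}
\ee
since each term comes from a convolution which annihilates affine functions.

We parametrize $\Omega$ by the map $\Phi(x,s)=(x,s+\phi_s(x))$, $s>0$, familiar from the
work of Dahlberg \cite{Da} and of Kenig and Stein. It is a diffeomorphism of the upper
half-space onto $\Omega$, with $D\Phi=I+O(L)$ and $d\circ\Phi=s(1+O(L))$. We write
\[
\sigma=\nabla\phi_s(x),\qquad J=\det D\Phi=1+\partial_s\phi_s(x),\qquad x^*=x+s\sigma,
\qquad g=\phi-\phi_s.
\]
For fixed $s$, the map $x\mapsto x^*$ is a diffeomorphism of $\R^N$ with differential
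$I+O(\beta)$. For almost every $(x,s)$ the point $\Phi(x,s)$ has a unique nearest
boundary point $(z,\phi(z))$, and we put
\[
a=a(x,s)=|z-x^*|/s.
\]

\begin{lemma}
\la{lem:foot}
We have $a\leq CL$. Moreover there exists $C_0=C_0(n)$ such that for every cube $Q$ of
side $\ell$
\[
\int_0^\ell\!\!\int_Qa^2\,{\bf 1}_{\{a\geq C_0\delta\}}\,\frac{dx\,ds}s
\leq C\delta\,\ell^N.
\]
\end{lemma}

\proof
Let $y=s+\phi_s(x)$. By the minimality of $z$, for any $x'\in\R^N$
\[
|z-x|^2-|x'-x|^2\leq\big(\phi(z)-\phi(x')\big)\big(2y-\phi(z)-\phi(x')\big).
\]
Taking $x'=x$ gives $|z-x|\leq CLs$, so $a\leq CL$. Now take $x'=x^*$. The left-hand
side is $a^2s^2+2s\sigma\cdot(z-x^*)$ and the last factor is $2s+O(Ls)$. Also
$\phi_s(z)-\phi_s(x^*)=\sigma\cdot(z-x^*)+O(L^2as)$ by \eqref{beta}. Hence
\[
a^2s\leq2\big(g(z)-g(x^*)\big)+CL^2as.
\]
Choose the integer $k$ with $\delta^2/2<2^{-k}L\leq\delta^2$, so that
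$k\leq C\log(1/L)$. Let $r_j=2^{-j}s$ and
\[
f=\phi_{r_k}-\phi_s=\sum_{j=1}^kf_j,\qquad f_j=\phi_{r_j}-\phi_{2r_j}.
\]
Since $|g-f|\leq\delta^2s$ and $L^2\leq\delta$, for $C_0$ large we obtain
\be
a^2s\leq4\big(f(z)-f(x^*)\big)\qquad\mbox{on }E=\{x\in Q:a(x,s)\geq C_0\delta\}.
\la{key}
\ee
Put $Y(s)=\int_Ea^2dx$ for $0<s<\ell$. We must bound $\int_0^\ell Y\,ds/s$.

Let first $N=1$. By \eqref{key}, $a$ is at most a constant times the Hardy--Littlewood
maximal function of $f'{\bf 1}_{3Q}$ at $x^*$. So $Y(s)\leq C\int_{3Q}|f'|^2$. On $3Q$
the function $f'$ depends only on $\phi'{\bf 1}_{5Q}$, and
$\int_0^\infty|\hat\psi(2^{-k}t)-\hat\psi(t)|^2dt/t\leq Ck$. Plancherel's theorem gives
$\int_0^\ell Y\,ds/s\leq CkL^2\ell\leq C\delta\ell$.

Now let $N\geq2$ and $B_j(s)=\int_{3Q}\beta(x,r_j)^2dx$. Fix $j$. If $as\leq Nr_j$, then
$|f_j(z)-f_j(x^*)|\leq Cas\,\beta(x^*,r_j)$ by \eqref{beta}. If $as>Nr_j$, the same
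bound holds for $|f_j(x^*)|$. These terms contribute at most $CsY^{1/2}B_j^{1/2}$ to
$\int_E|f_j(z)-f_j(x^*)|dx$.

It remains to integrate $|f_j(z)|$ over the part of $E$ where $as>Nr_j$. Tile $\R^N$ by
cubes $S$ of side $r_j$, and let $E_S$ consist of those $x$ in this part for which
$z\in S$. Only cubes $S\subset3Q$ occur. For $x\in E_S$ the distance from $x^*$ to the
centre of $S$ is at most $2as$. Since balls minimize the second moment among sets of
given measure,
\[
|E_S|^{\frac{N+2}N}\leq Cs^2\int_{E_S}a^2dx.
\]
By \eqref{beta}, the numbers $H_S=\sup_S|f_j|$ satisfy $H_S\leq CLr_j$ and
$\sum_SH_S^2\leq Cr_j^{2-N}B_j$. H\"older's inequality now yields
\[
\sum_SH_S|E_S|\leq C\Big(\sum_SH_S^{\frac{N+2}2}\Big)^{\frac2{N+2}}(s^2Y)^{\frac N{N+2}}
\leq Cs\Big((2^jL)^{\frac{N-2}2}B_j\Big)^{\frac2{N+2}}Y^{\frac N{N+2}}.
\]
We integrate \eqref{key} over $E$, insert these estimates and solve for $Y$. This gives
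\[
Y\leq C\Big(\sum_{j=1}^kB_j^{\frac12}\Big)^2
+C\Big(\sum_{j=1}^k(2^jL)^{\frac{N-2}{N+2}}B_j^{\frac2{N+2}}\Big)^{\frac{N+2}2}.
\]
By \eqref{dor}, $\int_0^\ell B_j\,ds/s\leq CL^2\ell^N$ for each $j$. So by Minkowski's
inequality
\[
\int_0^\ell Y\,\frac{ds}s\leq CL^2\ell^N\Big\{k^2
+\Big(\sum_{j=1}^k(2^jL)^{\frac{N-2}{N+2}}\Big)^{\frac{N+2}2}\Big\}.
\]
For $N=2$ this is at most $Ck^2L^2\ell^N\leq C\delta\ell^N$. For $N\geq3$ the sum is
geometric and the braces are at most $C(L/\delta)^{N-2}$. The claim follows because
$L^N=\delta^{N-1}$.
\endproof

\begin{lemma}
\la{lem:flat}
There is a function $b$ on $\Omega$, with $0\leq b\leq CL$, such that for all $w$
\[
{\rm (i)}\ \ |\cD[w]|\leq\int b\,|\nabla w|,\qquad\quad
{\rm (ii)}\ \ \int b^2\,\frac wd\leq C\delta^2\int\frac wd+C\delta\int|\nabla w|.
\]
\end{lemma}

\proof
The field $\tilde Z=(-\sigma-s\partial_s\sigma,\;1+s\Delta\phi_s)$ is divergence free in
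the variables $(x,s)$. Hence so is the field $Z$ on $\Omega$ defined by
$Z\circ\Phi=J^{-1}D\Phi\,\tilde Z$, and (i) holds with $b=|\nabla d-Z|$. By
\eqref{beta},
\[
Z\circ\Phi=(-\sigma,1)+O(\beta+L^2).
\]
The horizontal component of $\nabla d$ is $(x-z)/d=-\sigma+O(a+L^2)$, and so its
vertical component is $1+O(L^2)$. Therefore $b\leq C(a+\beta+L^2)\leq CL$ and
\[
b^2\leq C\delta^2+C\big(\beta^2+a^2{\bf 1}_{\{a\geq C_0\delta\}}\big).
\]
Consider the measure $(\beta^2+a^2{\bf 1}_{\{a\geq C_0\delta\}})\,dx\,ds/s$ on the upper
half-space. It gives mass at most $C\delta\ell^N$ to every ball of radius $\ell$. For
balls meeting $\{s<\ell\}$ this follows from \eqref{dor} and Lemma \ref{lem:foot}. For
the others it holds because the density is at most $CL^2/s$. Applying \eqref{mz} to
$w\circ\Phi$ we obtain (ii).
\endproof

\section{Hardy-Rellich-Sobolev inequality II: general open sets}
\la{sec2}

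In this section $\Omega$ is an arbitrary open set and $x,y,z$ are points of $\R^n$. Let
$\Theta(t)=\min\{t,t^2\}$ and
\[
\se(w)=\frac wd\,\Theta\Big(\frac{d|\nabla w|}w\Big),\qquad \cE[w]=\int\se(w),
\]
with $\se(w)=0$ where $w=0$. The arithmetic-geometric mean inequality and the bound
$\Theta(t+t')\leq4\Theta(t)+4\Theta(t')$ give
\begin{align}
t|\nabla w|&\leq\eta\,\se(w)+\frac{t^2}{4\eta}\,\frac wd,&&0\leq t\leq\eta,\la{e1}\\
\se(\zeta w)&\leq4\zeta\,\se(w)+4w\min\{|\nabla\zeta|,\,d|\nabla\zeta|^2/\zeta\},
&&\zeta\geq0.\la{e2}
\end{align}
Whenever we write $\nabla d(x)$, it is understood that $d$ is differentiable at
$x\in\Omega$.

\begin{lemma}
\la{lem:crude}
Let $0\in\partial\Omega$, $\omega_\Omega(r)\leq L$ and $U=\Omega\cap B(0,r/16)$. Then
\begin{align*}
{\rm (i)}\quad&d(y)\leq d(x)+\nabla d(x)\cdot(y-x)+4L|y-x|,&&x,y\in U,\\
{\rm (ii)}\quad&\cD[w]\geq-4nL\int|\nabla w|,&&{\rm supp}\,w\subset U.
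\end{align*}
\end{lemma}

\proof
Let $z$ be the nearest boundary point to $x$, let $\nu=\nabla d(x)$, and let $\xi$ be as
in \eqref{cone}. Since $B(x,d(x))\subset\Omega$, we have $V\cdot\xi\geq-L|V|$ whenever
$V\cdot\nu\geq0$. It follows that $|\xi-\nu|\leq2L$, so \eqref{cone} holds with $\nu$
and $3L$ in place of $\xi$ and $L$. Hence a point $z+V+t\nu\in B(z,r)$ with $V\perp\nu$
can belong to $\Omega$ only if $t>-4L|V|$. Write $y$ in this form. Then
$t=d(x)+\nu\cdot(y-x)$ and $|V|\leq|y-x|$. As $z+V-4L|V|\nu\notin\Omega$, we get
$d(y)\leq t+4L|V|$, which is (i).

By (i), $(\nabla d(y)-\nabla d(x))\cdot(y-x)\leq8L|y-x|$. So on almost every line
parallel to the $i$-th axis the function $f=\partial_id$ satisfies $f(t')-f(t)\leq8L$
for all $t<t'$ in $U$ outside a null set. The coarea formula on this line gives
\[
\int f\,\partial_iw\,dt=\int_0^\infty\sum\big(f(t)-f(t')\big)\,d\tau
\geq-4L\int|\partial_iw|\,dt,
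\]
where the sum is over the components $(t,t')$ of $\{w>\tau\}$. Integrating over the
lines and adding over $i$ we obtain (ii).
\endproof

We next isolate the region where $\Omega$ is not flat. Assume that $0\in\partial\Omega$
and $\omega_\Omega(L^{-5})\leq L$, and let $B=B(0,1)$. Let $\rho(x)$ be the supremum of
all $t\in[0,L^{-3}]$ such that
\[
|\nabla d(y)-\nabla d(y')|\leq200L\qquad\mbox{for all }y,y'\in\Omega\cap B(x,t).
\]
The function $\rho$ has Lipschitz constant at most one. We put
\[
\cC=\{x\in\Omega\cap B:\ d(x)>L^3\rho(x)\}.
\]
The next lemma is a quantitative form of the familiar argument bounding the singular set
of a convex function, cf.\ \cite{Al}.

\begin{lemma}
\la{lem:pack}
For all $w$ we have $\displaystyle\int_{\cC}\frac wd\leq C\log(1/L)\int|\nabla w|$.
\end{lemma}

\proof
Let $d\mu={\bf 1}_{\cC}\,dx/d$. By \eqref{mz} it is enough to show that
$\mu(B')\leq C\log(1/L)\ell^{n-1}$ for each ball $B'$ of radius $\ell\leq1$. We may
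assume that $d\leq3\ell$ on $B'$, since otherwise $d\geq\ell$ there. Lemma
\ref{lem:crude} (i) applies to all the points occurring below.

Up to a null set, $\cC\cap B'$ is the union of at most $C$ sets $G$ on each of which
$|\nabla d-\nu|\leq\frac1{10}$ for a fixed unit vector $\nu$. For dyadic $s\leq6\ell$
let $G_s=G\cap\{s/2<d\leq s\}$. If $x$ and $y=x+h\nu$, $h>0$, both lie in $G$, then
Lemma \ref{lem:crude} (i) at $y$ gives $d(y)\geq d(x)+h/2$. Hence
\be
\int_{G_s\cap\Lambda}\frac{1}{d}\leq4\qquad\mbox{for every line $\Lambda$ parallel to $\nu$},
\la{line}
\ee
and in particular $\mu(G_s)\leq C\ell^{n-1}$.

Let $x\in G$ and $t=L^{-3}d(x)$. Since $\rho(x)<t<L^{-3}$, there exists
$x'\in\Omega\cap B(x,t)$ with $|\nabla d(x')-\nabla d(x)|>100L$, and $d(x')\leq2t$. We
call $x$ thin if $x'$ can be chosen so that $\nabla d(x')\cdot\nabla d(x)<-\frac12$.

If $x$ is thin and $y=x+h\nu\in G$ with $h>0$, then Lemma \ref{lem:crude} (i) at $x'$
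gives $d(y)\leq4L^{-3}d(x)$. So the thin points on a line parallel to $\nu$ meet at most
$C\log(1/L)$ of the sets $G_s$. By \eqref{line}, the thin points of $G$ have
$\mu$-measure at most $C\log(1/L)\ell^{n-1}$.

Split the other points of $G_s$ into at most $CL^{-2n}$ classes, on each of which
$\nabla d(x)$ and $\nabla d(x')$ are within $L$ of fixed unit vectors $\nu_1$ and
$\nu_2$. Then $|\nu_1\pm\nu_2|\geq98L$. Let $x,y$ be in the same class. Lemma
\ref{lem:crude} (i) at the four points $x,x',y,y'$, together with $d\geq0$, gives
\[
|\nu_i\cdot(y-x)|\leq4L^{-3}s+5L|y-x|,\qquad i=1,2.
\]
If $y-x$ lies in the plane spanned by $\nu_1$ and $\nu_2$, then for one of the two
indices the left-hand side is at least $49L|y-x|$. Hence $|y-x|\leq L^{-4}s$. By
Fubini's theorem each class has volume at most $CL^{-8}s^2\ell^{n-2}$. So the points of
$G_s$ which are not thin have $\mu$-measure at most
$C\ell^{n-1}\min\{1,L^{-2n-8}s/\ell\}$. Summing over $s$ completes the proof.
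\endproof

\begin{lemma}
\la{lem:local}
For every $\eta\in(0,1)$ there exist $L_\eta,C_\eta>0$, depending only on $n$ and
$\eta$, such that the following holds. If $\omega_\Omega(r)\leq L\leq L_\eta$ and $w$ is
supported in $B(z,L^5r)$ for some $z\in\partial\Omega$, then
\[
\cD[w]\geq-\eta\,\cE[w]-C_\eta\,\delta(L)^2\int\frac wd.
\]
\end{lemma}

\proof
We may assume that $z=0$ and $r=L^{-5}$. Define
\[
\chi=\min\Big\{1,\Big(2-\frac d{L^3\rho}\Big)_+\Big\},\qquad Y=\int w|\nabla\chi|,
\]
with $\chi=0$ where $\rho=0$. Then $\chi$ is locally Lipschitz in $\Omega$, it equals
one on $(\Omega\cap B)\setminus\cC$, and $d\leq2L^3\rho$ on its support. Where
$0<\chi<1$ we have $\nabla\chi=-(L^3\rho)^{-1}(\nabla d-(d/\rho)\nabla\rho)$. Therefore
\be
-\nabla\chi\cdot\nabla d\geq\tfrac12|\nabla\chi|\qquad\mbox{a.e.}
\la{sign}
\ee

\smallskip
\noindent{\em The flat part.} Since $\rho$ is $1$-Lipschitz, there are finitely many
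points $x_i$ in the support of $\chi w$ and Lipschitz functions $\zeta_i\geq0$,
supported in $B(x_i,\rho_i/4)$ with $\rho_i=\rho(x_i)$, such that on the support of
$\chi w$
\[
\sum_i\zeta_i=1,\qquad\sum_i|\nabla\zeta_i|\leq C/\rho\leq CL^3/d.
\]
Let $B_i=B(x_i,\rho_i)$ and let $\nu_i$ be one of the values of $\nabla d$ in
$\Omega\cap B_i$. The function $d$ vanishes outside $\Omega$, so within $B_i$ it is
nondecreasing in every direction of the cone $\Gamma_i=\{V:V\cdot\nu_i>200L|V|\}$. Hence
the set $\Omega_i=(\Omega\cap B_i)+\Gamma_i$ coincides with $\Omega$ in $B_i$. After a
rotation, $\Omega_i$ is the epigraph of a function with Lipschitz constant at most $CL$.
As $d(x_i)\leq2L^3\rho_i$, the distance functions of $\Omega$ and $\Omega_i$ agree on
$B(x_i,\rho_i/3)$.

Let $b_i\leq CL$ be given by Lemma \ref{lem:flat} for $\Omega_i$. Part (i) of that
lemma, applied to the functions $\zeta_i\chi w$, gives
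\[
\cD[\chi w]\geq-\sum_i\int b_i\zeta_i\chi|\nabla w|-CLY-CL^4\int\frac wd.
\]
By \eqref{e1} and part (ii), the sum is at most
\[
\eta\,\cE[w]+\frac1\eta\sum_i\int b_i^2\,\frac{\zeta_i\chi w}d\leq\eta\,\cE[w]
+\frac C\eta\Big(\delta^2\int\frac wd+\delta\int|\nabla w|+\delta Y\Big).
\]
For small $L$ we have $\delta\leq\eta L$. So there is $C_1=C_1(n)$ such that
\be
\cD[\chi w]\geq-\eta\,\cE[w]
-\frac C\eta\Big(\delta^2\int\frac wd+\delta\int|\nabla w|\Big)-C_1LY.
\la{part1}
\ee

\smallskip
\noindent{\em The remaining part.} Let $w'=(1-\chi)w$ and $C_2=2C_1+8n$. We write
$\cD[w']=(1-C_2L)\cD[w']+C_2L\,\cD[w']$. To the first term we apply Lemma
\ref{lem:crude} (ii), and in the second we use \eqref{sign}. This gives
\be
\cD[w']\geq\Big(\frac{C_2}2-4n\Big)LY-(C_2+4n)L\int_{\cC}|\nabla w|
=C_1LY-CL\int_{\cC}|\nabla w|.
\la{part2}
\ee
By \eqref{e1} and Lemma \ref{lem:pack},
\[
CL\int_{\cC}|\nabla w|\leq\eta\,\cE[w]+\frac{CL^2}\eta\int_{\cC}\frac wd
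\leq\eta\,\cE[w]+\frac{C\delta}\eta\int|\nabla w|.
\]
When \eqref{part1} and \eqref{part2} are added, the terms with $Y$ cancel. A last
application of \eqref{e1}, with $t=C\delta/\eta$, gives
$\cD[w]\geq-3\eta\,\cE[w]-C\eta^{-3}\delta^2\int w/d$. It remains to replace $\eta$ by
$\eta/3$.
\endproof

The two functions in \eqref{defs} are related as follows: for each fixed $\kappa>0$
\be
\lim_{r\to0}\frac{\delta(\kappa\,\omega_*(r))}{X(r)}=
\begin{cases}\kappa^2/2,&n=2,\\ \kappa^2/4,&n=3,\\
\kappa^{\frac{n-1}{n-2}},&n\geq4.\end{cases}
\la{rel}
\ee
For the rest of this section $X$ without an argument means $X(\min\{d,1\})$, and
\[
\cH[w]=\int X^2\,\frac wd,\qquad\cK[w]=\int_{\{d>r_0\}}\frac wd,
\]
where $r_0$ is chosen in the next lemma.

\begin{lemma}
\la{lem:global}
For every $\eta\in(0,1)$ there exist $\kappa,r_0\in(0,1)$, depending only on $n$ and
$\eta$, such that if \eqref{hyp} holds with $R=1$, then for all $w$
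\be
\cD[w]\geq-\eta\big(\cE[w]+\cH[w]\big)-(n-1)\,\cK[w].
\la{global}
\ee
\end{lemma}

\proof
Let $k_0$ be a large integer and $r_k=\exp(-2^{k-2})$. Using a partition of unity in the
variable $\log\log(1/d)$, choose functions $\theta$ and $\theta_k$, $k\geq k_0$, with
$\theta^2+\sum_k\theta_k^2=1$ and
$|\nabla\theta|^2+\sum_k|\nabla\theta_k|^2\leq CX^2/d^2$, such that
\[
{\rm supp}\,\theta_k\subset\{2^k\leq\log(1/d)\leq2^{k+2}\},\qquad
{\rm supp}\,\theta\subset\{d>r_0\},\quad r_0=\exp(-2^{k_0+2}).
\]
On the support of $\theta_k$ we have $d\leq r_k^4$, and $X$ is comparable to $X(r_k)$.
For each $k$ choose functions $\vartheta_{k,i}$, supported in balls of radius $r_k^2$,
with $\sum_i\vartheta_{k,i}^2=1$ and $\sum_i|\nabla\vartheta_{k,i}|^2\leq Cr_k^{-4}$. On
the support of $\theta_k$ the last bound is at most $Cr_k^4/d^2\leq CX^2/d^2$. The
functions $w_{k,i}=\theta_k^2\vartheta_{k,i}^2w$ therefore satisfy, by \eqref{e2},
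\[
\sum_{k,i}\cE[w_{k,i}]\leq C\big(\cE[w]+\cH[w]\big).
\]
Each $w_{k,i}$ is supported in a ball of radius $3r_k^2$ centred on $\partial\Omega$.
Let $L_k=\kappa\,\omega_*(r_k)$. Given $\kappa\in(0,1)$, we take $k_0$ so large that for
$k\geq k_0$ we have $L_k\leq L_\eta$, $3r_k\leq L_k^5$ and
$\delta(L_k)\leq\kappa X(r_k)$. This is possible by \eqref{rel}.

We apply Lemma \ref{lem:local} to each $w_{k,i}$. For $\theta^2w$ we use the
distributional inequality $\Delta d\leq(n-1)/d$, which holds in every open set. Adding,
we find
\[
\cD[w]\geq-C\eta\big(\cE[w]+\cH[w]\big)-CC_\eta\kappa^2\,\cH[w]-(n-1)\cK[w].
\]
Now choose $\kappa$ with $C_\eta\kappa^2\leq\eta$ and rename $\eta$.
\endproof

From now on the constants may also depend on $m,p,q$. The next two lemmas use no
information on $\Omega$ other than \eqref{global}.

\begin{lemma}
\la{lem:log}
Let $0<c_0\leq1$ and assume that \eqref{global} holds with $\eta\leq c_0/20$. Then there
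is $c=c(c_0)>0$ such that for all $w$
\[
\cD[w]+c_0\,\cE[w]+2n\,\cK[w]\geq c\,\big(|\cD[w]|+\cE[w]+\cH[w]+\cK[w]\big).
\]
\end{lemma}

\proof
We omit the argument $w$. Since $\nabla X=X^2\nabla d/d$ on $\{d<1\}$,
\[
\cH-\cK\leq\int w\,\nabla X\cdot\nabla d
=\cD-\cD[(1-X)w]-\int X\,\nabla d\cdot\nabla w.
\]
By \eqref{e1} the last integral is at most $\cE+\cH/4$ in modulus. By \eqref{e2},
$\cE[(1-X)w]\leq4\cE+4\cH$. Applying \eqref{global} to $(1-X)w$ we obtain
$\cD\geq\frac12\cH-2\cE-n\cK$. We combine this with \eqref{global}, with weights $c_0/4$
and $1-c_0/4$, and get
\[
\cD+c_0\,\cE+n\,\cK\geq\frac{c_0}{20}(\cE+\cH).
\]
The bound for $|\cD|$ follows since \eqref{global} gives
$|\cD|\leq\cD+2(\cE+\cH)+2n\cK$.
\endproof

For a scalar or tensor valued Lipschitz function $V$ with compact support in $\Omega$ we
put
\[
\cR[V]=\int d\,|\nabla V|^2\big(|V|+d|\nabla V|\big)^{p-2}.
\]
The integrand increases with $|\nabla V|$, and $\Theta(t)\leq2t^2(1+t)^{p-2}$. Hence
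\be
\cE[\,|V|^p]\leq2p^2\,\cR[\,|V|\,]\leq2p^2\,\cR[V].
\la{ER}
\ee
The exponents in the next proof are those used for the half-space in \cite{BKS}. The new
point is the treatment of the term $\cD[W]$.

\begin{lemma}
\la{lem:sob}
Let $p,q$ be as in Theorem \ref{thm1}. Assume that \eqref{global} holds with $\eta$
small enough, depending only on $n,p,q$. Then for every Lipschitz $v\geq0$ with compact
support in $\Omega$
\[
\Big(\int d^{\frac{q(n-1)}p-n}v^q\Big)^{\frac pq}\leq CS,\qquad
S=|\cD[v^p]|+\cR[v]+\cH[v^p]+\cK[v^p].
\]
\end{lemma}

\proof
Let $d\mu=d^{-n}dx$, and let $\|\cdot\|_t$ be the norm of $L^t(\mu)$. Put
\[
f=d^{\frac{n-1}p}v,\qquad f_1=d^{\frac{n-1}p+1}|\nabla v|,\qquad\mbox{so that}\quad
\cR[v]=\int f_1^2(f+f_1)^{p-2}d\mu.
\]
We have to show that $\|f\|_q^p\leq CS$. Let $n'=n/(n-1)$ and $\gamma=1+q(p-1)/p$. The
assumptions on $q$ say that $p<\gamma<q\leq\gamma n'$. By homogeneity we may assume that
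$\max\{\|f\|_\gamma,\|f\|_{\gamma n'}\}=1$. Then $\|f\|_t\leq1$ for
$\gamma\leq t\leq\gamma n'$, and it suffices to prove that $S\geq c$.

Let $F=\int f^\gamma d\mu$ and $G=\int f^{\gamma-1}f_1d\mu$. We claim that
\be
G\leq C\big(S^{\frac12}+S^{\frac1p}\big).
\la{G}
\ee
Where $f_1>f$, and everywhere if $p\geq2$, the integrand of $\cR[v]$ is at least
$cf_1^p$. There we use H\"older's inequality and $\|f\|_q\leq1$. If $p<2$, on the set
$\{f_1\leq f\}$ the integrand is at least $cf_1^2f^{p-2}$. There we use the
Cauchy--Schwarz inequality and $\|f\|_{2\gamma-p}\leq1$, noting that
$\gamma<2\gamma-p<q$. This proves \eqref{G}.

Let $W=v^pf^{\gamma-p}=d^\alpha v^\gamma$, where $\alpha=(n-1)(\gamma-p)/p>0$. The $L^1$
Sobolev inequality gives
$\|f\|_{\gamma n'}^\gamma=\|W\|_{L^{n'}(dx)}\leq C(F+G)$. Differentiating $W$ in the
definition of $\cD[W]$ gives a second inequality. Together they read
\be
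1\leq C(F+G),\qquad\alpha F\leq\cD[W]+\gamma G.
\la{FG}
\ee
For $\tau>1$ we decompose
\[
W=\tau^{\gamma-p}v^p+W_+-W_-,\qquad W_\pm=v^p\big(f^{\gamma-p}-\tau^{\gamma-p}\big)_\pm.
\]
On $\{v>0\}$ we have the pointwise bound
\[
f^{\gamma-p}|\nabla v^p|+v^p|\nabla f^{\gamma-p}|\leq C(f^\gamma+f^{\gamma-1}f_1)\,d^{-n}.
\]
Since $\|f\|_{\gamma n'}\leq1$, it follows that
\[
\cD[W_+]\leq\int|\nabla W_+|\leq C\int_{\{f>\tau\}}f^\gamma d\mu+CG
\leq C\tau^{-\frac\gamma{n-1}}+CG.
\]
By the same pointwise bound, \eqref{e2} and \eqref{ER}, we have
$\cE[W_-]\leq C\tau^{\gamma-p}S+C(F+G)$. Also $W_-\leq\tau^{\gamma-p}v^p$. So
\eqref{global} gives
\[
-\cD[W_-]\leq C\tau^{\gamma-p}S+C\eta(F+G),
\]
with $C$ independent of $\eta$ and $\tau$. We insert these estimates in \eqref{FG}. For
small $\eta$ the term $C\eta F$ can be absorbed, and we arrive at
\[
1\leq C\tau^{\gamma-p}S+C\tau^{-\frac\gamma{n-1}}+CG.
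\]
Fixing $\tau$ large and using \eqref{G} we conclude that $S\geq c$.
\endproof

\noindent{\bf\em Proof of Theorem \ref{thm1}.}
By scaling we may take $R=1$. For $j=1,\ldots,m$ let $\alpha_j=j-1/p$ and
\[
\mI_j=\int\frac{|\nabla^{m-j+1}u|^p}{d^{(j-1)p}}
-\alpha_j^p\int\frac{|\nabla^{m-j}u|^p}{d^{jp}},\qquad\mbox{so that}\quad
\mI[u]=\sum_{j=1}^m(\alpha_1\cdots\alpha_{j-1})^p\,\mI_j.
\]
Put $V_j=d^{-\alpha_j}\nabla^{m-j}u$ and $w_j=|V_j|^p$. Then
\be
\frac{|\nabla^{m-j+1}u|^p}{d^{(j-1)p}}
=\frac1d\,\big|\alpha_jV_j\otimes\nabla d+d\,\nabla V_j\big|^p,\qquad
\frac{|\nabla^{m-j}u|^p}{d^{jp}}=\frac{w_j}d.
\la{gsr}
\ee
We use the elementary inequality
$|a+b|^p\geq|a|^p+p|a|^{p-2}a\cdot b+c|b|^2(|a|+|b|)^{p-2}$, valid in any Euclidean
space. Together with \eqref{ER} it gives $c_0=c_0(m,p)\in(0,1]$ such that
\be
\mI_j\geq\alpha_j^{p-1}\big(\cD[w_j]+c_0\,\cE[w_j]\big)+c\,\cR[V_j].
\la{Ij}
\ee
Fix $\eta$ small enough for Lemmas \ref{lem:log} and \ref{lem:sob}, and take
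$\kappa,r_0$ from Lemma \ref{lem:global}. By \eqref{Ij} and Lemma \ref{lem:log},
\be
\mI[u]+C\sum_{j=1}^m\cK[w_j]\geq cS_1,\qquad
S_1=|\cD[w_1]|+\cR[V_1]+\cH[w_1]+\cK[w_1].
\la{S1}
\ee
Cover $\{d>r_0\}$, with bounded overlap, by balls of radius $r_0/2$ centred in this set.
The interpolation inequality for intermediate derivatives on these balls gives, for any
$\epsilon>0$,
\[
\sum_{j=1}^m\cK[w_j]\leq\epsilon\int_{\{d>r_0/2\}}|\nabla^mu|^p+C_\epsilon\int|u|^p.
\]
On $\{d>r_0/2\}$ we have $X\geq c$. So by \eqref{gsr} with $j=1$,
\[
\int_{\{d>r_0/2\}}|\nabla^mu|^p\leq C\big(\cR[V_1]+\cH[w_1]\big)\leq CS_1.
\]
Choosing $\epsilon$ small in \eqref{S1} we obtain $\mI[u]+\lambda\int|u|^p\geq cS_1$.
Lemma \ref{lem:sob} with $v=|V_1|=d^{\frac1p-1}|\nabla^{m-1}u|$ now gives \eqref{main}.
$\hfill\Box$

\section{Optimality}
\la{sec3}

We return to the notation of Section \ref{sec1}, and assume in addition that $\phi$ is
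$\Z^N$-periodic. We write $\av{\cdot}$ for the mean in $x$ over a period cell. The effect
of the peaks of $\phi$ on the distance function is measured by
\[
M(x,s)=\sup_{|\xi|\leq Ls}\Big\{\phi(x+\xi)-\phi(x)-\nabla\phi_s(x)\cdot\xi
-\frac{|\xi|^2}{2s}\Big\},\qquad
\Gamma_T=\int_{e^{-T}}^{e^T}\frac{\av{M}}s\,\frac{ds}s.
\]
Note that $0\leq M\leq2L^2s$. Fix $\zeta\in C_c^\infty(-2,2)$ with $0\leq\zeta\leq1$ and
$\zeta=1$ on $[-1,1]$.

\begin{lemma}
\la{lem:test}
Let $T\geq1$ and define $u$ by
\[
u(\Phi(x,s))=s^{m-\frac1p}\chi(t),\qquad t=\log s,\qquad\chi(t)=\zeta(t/T)^{2m}.
\]
With integrals taken over the part of $\Omega$ above one period cell, we have
\[
\int\frac{|u|^p}{d^{mp}}\leq CT,\qquad
\mI[u]\leq C\Big(\frac1T+L^2+L^4T\Big)-c\,\Gamma_T.
\]
\end{lemma}

\proof
The first estimate is clear, since $d$ is comparable to $s$. For the second we expand
the two integrals in $\mI[u]$ separately.

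Let $\bj$ be the collection of the quantities $s^{|\alpha|-1}\partial^\alpha\phi_s(x)$,
$1\leq|\alpha|\leq m$, where the derivatives are in $(x,s)$. Then $|\bj|\leq CL$. Write
$\bj=(\sigma,\bk)$. All components of $\bj$, as well as $g$, have mean zero in $x$.
Since $\psi$ is even, the Fourier coefficients of $\bk$ and of $g/s$ at a frequency
$\xi\neq0$ are bounded by
$C|\xi||\hat\phi(\xi)|\min\{s|\xi|,(s|\xi|)^{-1}\}$. Those of $\sigma$ are bounded by
$|\xi||\hat\phi(\xi)|$. By Parseval's identity, and \eqref{dor} for large cubes,
\be
\int_0^\infty\Big(\av{|\bk|^2}+\frac{\av{g^2}}{s^2}+\av{\beta^2}
+|\av{B(\sigma,\bk)}|\Big)\frac{ds}s\leq CL^2
\la{pars}
\ee
for any fixed bilinear form $B$.

The derivatives in $\Omega$ are given by $J^{-1}\partial_s$ and
$\partial_{x_i}-J^{-1}\sigma_i\partial_s$. Hence
\[
s^{\frac1p}\nabla^mu=\sum_{i=0}^m\chi^{(i)}(t)\,\bT_i(\bj),
\]
where the tensors $\bT_i$ are smooth functions near $\bj=0$ which do not depend on
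$\phi$. The case of an affine $\phi$ shows that
$\bT_0(\sigma,0)=A^{1/p}(-\sigma,1)^{\otimes m}$. We apply the inequality
\[
|a+b|^p\leq|a|^p+p|a|^{p-2}a\cdot b+C|b|^2\cdot
\begin{cases}|a|^{p-2},&p\leq2,\\(|a|+|b|)^{p-2},&p\geq2,\end{cases}
\]
with $a=\chi\bT_0$. Since $|\chi^{(i)}|\leq CT^{-i}\chi^{1/2}$ for $1\leq i\leq m$, we
find
\[
sJ|\nabla^mu|^p\leq\chi^pG_0(\bj)+(\chi^p)'G_1(\bj)+CT^{-2},\qquad|t|\leq2T,
\]
where $G_0=J|\bT_0|^p$ and $G_1=J|\bT_0|^{p-2}\,\bT_0\cdot\bT_1$ are smooth. As $\bj$
has mean zero, $\av{G_1}=G_1(0)+O(L^2)$. So the second term contributes $O(L^2)$ after
integration in $t$. Next, $G_0(\sigma,0)=A(1+|\sigma|^2)^{mp/2}$, and Taylor's formula
gives
\[
G_0=A\Big(1+\frac{mp}2|\sigma|^2\Big)+\Lambda(\bk)+B(\sigma,\bk)+O(L^4+|\bk|^2),
\]
with $\Lambda$ linear and $B$ bilinear. Using \eqref{pars} we conclude that
\be
\int|\nabla^mu|^p\leq A\int_\R\chi^p\Big(1+\frac{mp}2\av{|\sigma|^2}\Big)dt
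+C\Big(\frac1T+L^2+L^4T\Big).
\la{kin}
\ee

We turn to the second integral. Let $|\xi|\leq Ls$ and $h=\phi(x^*+\xi)-\phi_s(x)$. The
distance from $\Phi(x,s)$ to the boundary point above $x^*+\xi$ is at least $d$, so
$d^2\leq|s\sigma+\xi|^2+(s-h)^2$. By \eqref{beta},
\[
h=g(x^*)+s|\sigma|^2+\phi(x^*+\xi)-\phi(x^*)+O(L^2s\beta),\qquad
\sigma\cdot\xi=\nabla\phi_s(x^*)\cdot\xi+O(L^2s\beta).
\]
In particular $|h|\leq|g(x^*)|+CL^2s$. Expanding and optimizing in $\xi$ we obtain
\[
1-\frac{d^2}{s^2}\geq|\sigma|^2+\frac2s\big(g(x^*)+M(x^*,s)\big)-C\varepsilon,\qquad
\varepsilon=L^4+\beta^2+\frac{g(x^*)^2}{s^2}.
\]
By convexity, $(s/d)^{mp}\geq1+\frac{mp}2(1-d^2/s^2)$. Both $J$ and the Jacobian $J^*$
of $x\mapsto x^*$ are $1+O(\beta)$. Therefore
\[
J\Big(\frac sd\Big)^{mp}\geq J+\frac{mp}2|\sigma|^2
+\frac{mp}s\,J^*\big(g(x^*)+M(x^*,s)\big)-C\varepsilon.
\]
We take the mean, using $\av J=1$ and $\av g=0$, and apply \eqref{pars}. This yields
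\be
\int\frac{|u|^p}{d^{mp}}\geq\int_\R\chi^p\Big(1+\frac{mp}2\av{|\sigma|^2}\Big)dt
+mp\,\Gamma_T-C(L^2+L^4T).
\la{pot}
\ee
The lemma follows from \eqref{kin} and \eqref{pot}.
\endproof

\begin{lemma}
\la{lem:spikes}
For every small $L$ there is a $\Z^N$-periodic function $\phi\geq0$, with $\phi\leq CL$
and Lipschitz constant at most $L$, such that $\Gamma_T\geq c\,\delta$ for all
$T\geq C/\delta$.
\end{lemma}

\proof
{\em The case $N=1$.} Take $\phi(x)=L\dist(x,\Z)$. Then $|\phi_s'|\leq CL/s$. For
$0\leq x\leq\frac14$ and $C'\leq s\leq1/(4L)$, with $C'$ large, the choice $\xi=Ls$
gives $M\geq L^2s/2-CL^2\geq L^2s/4$. Hence $\Gamma_T\geq cL^2\log(1/L)$.

\smallskip
\noindent{\em The case $N\geq3$.} Let $\theta=\delta/L$, so that $\theta^N=\delta$. Put
$D_j=2^{-j}$, $k=\lfloor c_1/\delta\rfloor$ and
\[
\phi(x)=L\max_{1\leq j\leq k}\big(\theta D_j-\dist(x,D_j\Z^N)\big)_+.
\]
The set $\{\phi>0\}$ fills a fraction at most $Ck\theta^N$ of a period cell, and this is
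at most $\frac12$ if $c_1$ is small. Let $\phi(x)=0$ and $s_j\leq s\leq2s_j$, where
$s_j=ND_j/\delta$. The point $x$ lies in the convex hull of the vertices of a cube of
the grid $D_j\Z^N$. So one of these vertices, $x+\xi$, satisfies
$\nabla\phi_s(x)\cdot\xi\leq0$. We have $|\xi|\leq\sqrt ND_j\leq Ls$ and
$\phi(x+\xi)\geq\delta D_j$. Thus
\[
M(x,s)\geq\delta D_j-\frac{ND_j^2}{2s}\geq\frac{\delta D_j}2\geq\frac{\delta^2s}{4N}.
\]
The $k$ intervals $[s_j,2s_j]$ do not overlap and lie in $[e^{-C/\delta},e^{C/\delta}]$.
Hence $\Gamma_T\geq ck\delta^2\geq c\delta$.

\smallskip
\noindent{\em The case $N=2$.} Here we superpose logarithmic spikes. Let
$K=\lceil L^{-1/4}\rceil$, and let $P$ be the mollification, at radius $K^{-2}$, of the
function $K^{-2}\min\{\log K,\log_+(1/(K|x|))\}$. Then $P$ is supported in
$\{|x|\leq2/K\}$ and
\[
0\leq P\leq P(0)=\frac{\log K}{K^2},\quad|\nabla P|\leq1,\quad|\nabla^2P|\leq CK^2,\quad
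\int_{\R^2}|\nabla P|^2\leq\frac{2\pi\log K}{K^4}.
\]
Put $D_j=K^{-12j}$, $k=\lfloor c_1K^4/\log K\rfloor$ and $\phi^0=0$. For
$j=1,\ldots,k$, tile the plane by squares of side $D_j$ centred at the points
$z\in D_j\Z^2$. Call a square active if $|\nabla\phi^{j-1}(z)|\leq L/3$, and define
\[
\phi^j(x)=\phi^{j-1}(x)+\frac L3D_j\sum_{z\ {\rm active}}P\Big(\frac{x-z}{D_j}\Big).
\]
Finally let $\phi=\phi^k$. We have
\be
|\nabla^2\phi^{j-1}|\leq CLK^{-10}/D_j,
\la{hess}
\ee
so $\nabla\phi^{j-1}$ oscillates by at most $CLK^{-10}$ on each square of the $j$-th
step. By induction $|\nabla\phi^j|\leq L$. Since $\nabla P$ has integral zero, we also
get
\[
\av{|\nabla\phi^j|^2}\leq\av{|\nabla\phi^{j-1}|^2}+CL^2K^{-4}\log K.
\]
Hence $\av{|\nabla\phi^j|^2}\leq Cc_1L^2$ for all $j\leq k$. On an inactive square
$|\nabla\phi^{j-1}|\geq L/4$. So for $c_1$ small, at least half of the squares are
active at every step.

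Fix $j$ and let $H=\frac L3D_jP(0)$ be the height of the spikes of the $j$-th step. Let
\[
4D_j/K\leq\varrho\leq D_j/2,\qquad s=\varrho^2/H.
\]
Then $\varrho\leq Ls$ and $s\leq CK^6D_j$. Let $z$ be the centre of an active square,
let $\varrho/2\leq|x-z|\leq\varrho$, and take $\xi=z-x$. We evaluate the linear
expression $f(z)-f(x)-\nabla f_s(x)\cdot\xi$ on the three parts of $\phi$.
\begin{itemize}
\item For $f=\phi^{j-1}$ it is $O(LK^{-10}s\varrho/D_j)=O(K^{-2}H)$, by \eqref{hess}.
\item For $f=\phi-\phi^j$ it is $O(\sup f)=O(K^{-10}H)$.
\item For $f=\phi^j-\phi^{j-1}$ we have $f(z)=H$, $f(x)=0$ and $|\nabla f_s|\leq CH/s$,
so it is $H+O(LH)$.
\end{itemize}
Since $|\xi|^2/(2s)\leq H/2$, we obtain $M(x,s)\geq H/4$. Consequently
\[
\frac{\av M}s\geq c\,\frac{\varrho^2}{D_j^2}\,\frac Hs=c\,\frac{H^2}{D_j^2}
\geq cL^2K^{-4}\log^2K.
\]
As $\varrho$ varies, $\log s$ runs through an interval of length $2\log(K/8)$. These $k$
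intervals are disjoint, and on them $|\log s|\leq Ck\log K\leq C/L\leq C/\delta$. Hence
$\Gamma_T\geq ckL^2K^{-4}\log^3K\geq cL^2\log^2(1/L)$.
\endproof

\begin{lemma}
\la{lem:block}
For every small $L$ there exist $\varphi\in C_c^\infty(\R^N)$ with
$|\nabla\varphi|+|\nabla^2\varphi|\leq CL$, and a nonzero $u\in\cico$, where
$\Omega=\{y>\varphi(x)\}$, such that
\be
\mI[u]\leq-c\,\delta^2\int\frac{|u|^p}{d^{mp}}.
\la{neg}
\ee
Both $\varphi$ and $u$ are supported in a ball of radius $e^{C/\delta}$ about the
origin.
\end{lemma}

\proof
Take $\phi$ from Lemma \ref{lem:spikes}, and $u$ from Lemma \ref{lem:test} with
$T=C'/\delta$ and $C'$ large. Since $L^2=o(\delta)$, each period cell contributes at
most $-c\delta$ to $\mI[u]$, and at most $C/\delta$ to $\int|u|^pd^{-mp}$.

For an integer $\ell$, multiply $u$ by a cut-off function of $x$ which equals one on
$[-\ell,\ell]^N$, vanishes outside $[-\ell-1,\ell+1]^N$ and has bounded derivatives. On
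the support of $u$ we have $e^{-2T}\leq s\leq e^{2T}$. So each of the $O(\ell^{N-1})$
boundary cells contributes at most $e^{CT}$ to the two integrals in $\mI[u]$. Hence
\eqref{neg} holds for some $\ell$ with $e^{2T}\leq\ell\leq e^{C''T}$.

Next we cut off $\phi$ outside a ball of radius $C\ell$. This keeps the Lipschitz
constant below $CL$ and does not change $d$ on the support of $u$. We then mollify
$\phi$ at radius $e^{-3T}$. On the support of $u$ this changes $d$ by a factor
$1+O(e^{-T})=1+o(\delta^2)$, so \eqref{neg} persists. The second derivatives of the new
function are at most $CLe^{3T}$. A dilation by the factor $e^{3T}$ completes the proof.
\endproof

\noindent{\bf\em Proof of Theorem \ref{thm2}.}
Choose $r_k\to0$ with $\omega(r_k)\geq\kappa'\omega_*(r_k)$, and put
$L_k=c_1\kappa'\omega_*(r_k)$. We apply Lemma \ref{lem:block} with $L=L_k$ and dilate by
the factor $r_k$. This gives functions $\varphi_k$ and $u_k$. If $c_1=c_1(n,m,p)$ is
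small, the concavity of $\omega$ implies that
\be
|\nabla\varphi_k(x)-\nabla\varphi_k(x')|\leq CL_k\min\Big\{1,\frac{|x-x'|}{r_k}\Big\}
\leq\frac12\,\omega(|x-x'|).
\la{mod}
\ee
By \eqref{rel}, we can fix $\kappa'=\kappa'(n,m,p)$ so large that for large $k$ we have
$\delta(L_k)\geq X(r_k)$ and $e^{C/\delta(L_k)}\leq r_k^{-1/2}$. Then $\varphi_k$ and
$u_k$ are supported in a ball of radius $r_k^{1/2}$, and $d\leq2r_k^{1/2}$ on the
support of $u_k$. So \eqref{neg} gives
\be
\mI[u_k]\leq-c\,X(r_k)^2\,r_k^{-mp/2}\int|u_k|^p,
\la{infty}
\ee
and the coefficient on the right tends to $-\infty$.

We pass to a subsequence and translate $\varphi_k$ and $u_k$ horizontally, so that the
concentric balls of radius $4r_k^{1/2}$ are disjoint, lie in a small neighbourhood of
the origin, and converge to the origin. The function $\varphi=\sum_k\varphi_k$ is $C^1$,
and is smooth away from the origin. At any two points $x,x'$ at most two of the
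gradients $\nabla\varphi_k$ are nonzero. Hence by \eqref{mod}
\be
|\nabla\varphi(x)-\nabla\varphi(x')|\leq\omega(|x-x'|).
\la{mod2}
\ee
Take a smooth bounded convex domain in $\{y>0\}$ whose boundary contains a horizontal
disc about the origin, and let $\Omega$ be obtained by replacing this disc with the
graph of $\varphi$. On the graph, \eqref{mod2} gives the required bound for the normal,
and it gives \eqref{cone} with $L=\omega(r)$ and $\xi$ the inner normal. The rest of the
boundary contributes $O(r)=o(\omega(r))$. On the support of $u_k$, the distance function
of $\Omega$ equals that of the epigraph of $\varphi_k$. So \eqref{infty} holds in
$\Omega$, and the theorem follows.
$\hfill\Box$

\medskip

\noindent{\bf\em Proof of Theorem \ref{thm3}.}
If $\omega_\Omega(r)\leq L$ for all $r$, then Lemma \ref{lem:local} applies to every
$w$. Using it in \eqref{Ij}, with $\eta=c_0/2$, we obtain
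\[
\int\frac{|\nabla^{m-j+1}u|^p}{d^{(j-1)p}}\geq\big(\alpha_j^p-C\delta(L)^2\big)
\int\frac{|\nabla^{m-j}u|^p}{d^{jp}},\qquad j=1,\ldots,m.
\]
Combining these inequalities gives $h(L)\geq A-C\delta(L)^2$. Conversely, the domain of
Lemma \ref{lem:block} satisfies \eqref{cone} for all $r$, with $\xi$ vertical and $CL$
in place of $L$. Replacing $L$ by $L/C$ in \eqref{neg} we get
$h(L)\leq A-c\,\delta(L)^2$.
$\hfill\Box$

\end{document}
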